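\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{invariant classes of involutions via minimal supplements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_{1}$ be a finite group acting on a finite group $G$, and let
$D_{0}\trianglelefteq D_{1}$ induce all inner automorphisms of $G$.
Y. Fine proved that if $D_{1}/D_{0}$ has a normal $2$-complement and no
$D_{0}$-class of involutions is $D_{1}$-invariant, then $G$ is solvable and
the hypothesis passes to $D_{1}$-invariant quotients. We give a short proof
that uses no induction on $G$ and no description of the involution classes of
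the simple groups. We also give a one-step construction for Fine's negative
solution of Problem 3.51 in the Kourovka notebook, with an abelian normal
subgroup in place of a solvable one.
\end{abstract}

\maketitle

\section{introduction}

Let $G$ be a finite group. If $G$ admits a fixed-point-free group of
automorphisms that is cyclic or has order prime to $|G|$, then $G$ is solvable
\cite{Row}. In both situations the automorphisms leave no nontrivial conjugacy
class invariant, and in 1969 A. I. Saksonov asked whether this alone is
enough.
\begin{quote}
\textbf{Question.} (Problem 3.51 of \cite{Kou}) \textit{Does every finite
nonsolvable group have a nontrivial conjugacy class that all its automorphisms
preserve?}
\end{quote}
Fine \cite{Fine} showed that the answer is no. He also showed that an
invariant class, even one of involutions, does exist under a restriction on the
acting group. This note gives simpler proofs of both results. We state them in
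his terminology.

\begin{defn}
Let $D_{1}$ be a finite group acting on $G$ by automorphisms, not necessarily
faithfully, and let $D_{0}\trianglelefteq D_{1}$. If each inner automorphism of
$G$ is induced by an element of $D_{0}$, we call $(G,D_{0},D_{1})$ an
\textsl{ordinary triplet}.
\end{defn}

\begin{defn}
Such a triplet is \textsl{wild} if $G$ has no involution $a$ with
$C_{D_{1}}(a)D_{0}=D_{1}$.
\end{defn}

\begin{flushleft}
\textbf{Theorem 1} (Fine)\textbf{.} \textit{Let $(G,D_{0},D_{1})$ be a wild
triplet in which $D_{1}/D_{0}$ has a normal $2$-complement. Then $G$ is
solvable, and $(G/B,D_{0},D_{1})$ is wild for every $D_{1}$-invariant subgroup
$B$ of $G$.}
\end{flushleft}

The second result appears in \cite{Fine} with ``solvable'' in place of
``abelian''.

\begin{flushleft}
\textbf{Theorem 2.} \textit{For every finite group $A$ there is a finite group
$G=H\rtimes A$, with $H$ abelian, in which no conjugacy class of nontrivial
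cyclic subgroups is characteristic.}
\end{flushleft}

The core of Fine's proof of Theorem 1 is his Lemma 1, on a $2$-group with an
invariant subgroup of index $2$. He proves it by analysing a minimal
counterexample through five claims. Further reductions lead to a theorem of
Fried, Guralnick and Saxl \cite[Lemma 12.1]{FGS}, that every nonabelian simple
group has a characteristic class of involutions.

We keep Fine's use of subgroups of index $2$ and of the Schur--Zassenhaus
theorem, but we minimize the acting group instead of $G$. A minimal supplement
to $D_{0}$ has a normal $2$-complement of its own, so one application of
coprime action finds the required involution. The argument starts from a
section of order $2$ lying anywhere in $G$, and this makes both the reductions
and the theorem of \cite{FGS} unnecessary. In a group of Lie type, of any type
and characteristic, a suitable section comes from interchanging two opposite
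Sylow subgroups. Like the proofs in \cite{Fine} and \cite{Row}, ours depends on
the classification of finite simple groups, here through statement (C) of
Section 2.

For Theorem 2 we use Fine's module and his automorphisms, with coefficients
taken modulo $|A|$. A pigeonhole argument then replaces his conjugacy
computation \cite[Lemma 5]{Fine} and his iteration over the primes dividing
$|A|$.

Two consequences bear directly on Saksonov's question.

\begin{cor}
A finite nonsolvable group $G$ for which $\Out(G)$ has a normal
$2$-complement has a characteristic conjugacy class of involutions.
\end{cor}
\begin{proof}
By Theorem 1, $(G,\Inn(G),\Aut(G))$ cannot be wild.
\end{proof}

\begin{cor}
Some finite group $H\rtimes A_{5}$ with $H$ abelian has no nontrivial
characteristic conjugacy class.
\end{cor}
\begin{proof}
If the class of $x$ is characteristic, so is the class of $\langle x\rangle$.
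Apply Theorem 2.
\end{proof}

\section{notation and quoted results}

Groups are finite and act from the left, and ${}^{g}U=gUg^{-1}$. A conjugacy
class of elements, subgroups or pairs of subgroups of $G$ is
\textsl{characteristic} if $\Aut(G)$ preserves it. An \textsl{index-$2$ pair}
in $G$ is a pair of subgroups $(B,M)$ with $B<M\leq G$ and $[M:B]=2$.

Given an ordinary triplet, a \textsl{supplement} is a subgroup $X\leq D_{1}$
with $XD_{0}=D_{1}$. An element or a pair of subgroups of $G$ is
\textsl{stable} if its stabilizer in $D_{1}$ is a supplement, or equivalently if
all its $D_{1}$-conjugates are $D_{0}$-conjugates. A triplet is therefore wild
exactly when no involution is stable.

Beyond Sylow's theorems, the Frattini argument and the structure of
characteristically simple groups, we use the following standard results.

\begin{enumerate}
\item[(A)] (Schur--Zassenhaus; \cite[Chapter 3]{Isa}.) A normal Sylow
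$2$-subgroup $T$ of a group $K$ has a complement in $K$, and any two
complements are conjugate under $T$.

\item[(B)] (Coprime action; \cite[Chapter 3]{Isa}.) If a group $R$ of odd order
acts on a $2$-group $P$, and $Q\trianglelefteq P$ is $R$-invariant, then
$C_{P/Q}(R)=C_{P}(R)Q/Q$.

\item[(C)] (Classification; see \cite{Atlas}.) A nonabelian simple group $S$
that is not of Lie type is an alternating group, a sporadic group or the Tits
group. In these cases $|S|$ is even and $|\Out(S)|$ divides $4$. (We do not
count the Tits group as being of Lie type.)

\item[(D)] (Bruhat decomposition; \cite[Section 2.5]{Car},
\cite[Section 2.3]{GLS}.) Let $S$ be a simple group of Lie type, twisted or
untwisted, in characteristic $p$. There are a Sylow $p$-subgroup $U\neq1$ and
representatives $n_{w}\in S$ of the elements $w$ of the Weyl group such that
\[
S=\bigcup_{w}N_{S}(U)\,n_{w}\,N_{S}(U),
\]
and $U\cap{}^{n_{w}}U=1$ if and only if $w$ is the longest element.
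\end{enumerate}

\section{three lemmas and proof of theorem 1}

In the first two lemmas, $(G,D_{0},D_{1})$ is an ordinary triplet and
$D_{1}/D_{0}$ has a normal $2$-complement. The first lemma is classical. It is
a form of the fact that the groups with a normal $2$-complement make up a
saturated formation (see \cite[Kapitel VI]{Hup}). We include its proof.

\begin{lem}\label{lem:supp}
A supplement $X$ that is minimal under inclusion has a normal $2$-complement.
\end{lem}
\begin{proof}
Put $E=X\cap D_{0}$. Let $K/E$ be the normal $2$-complement of
$X/E\cong D_{1}/D_{0}$, and let $T$ be a Sylow $2$-subgroup of $E$. The
Frattini argument gives $X=EN_{X}(T)$. So $N_{X}(T)$ is a supplement, and
$T\trianglelefteq X$ by minimality.

Now $T$ is a normal Sylow $2$-subgroup of $K$. By (A) it has a complement $R$
in $K$, and the conjugacy of complements gives $X=TN_{X}(R)$. Since
$T\leq D_{0}$, minimality yields $R\trianglelefteq X$. Finally, $|R|$ is odd
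and $[X:R]=[X:K]\,|T|$ is a power of $2$.
\end{proof}

\begin{lem}\label{lem:lift}
If $G$ has a stable index-$2$ pair $(B,M)$, then it has a stable involution.
\end{lem}
\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $M$, so that $[P:P\cap B]=2$. Each coset of
$D_{0}$ in $D_{1}$ contains an element $d$ normalizing $B$ and $M$. Conjugation
by a suitable element of $M$ takes $d(P)$ back to $P$. This conjugation
preserves $B$ and is induced by an element of $D_{0}$. Hence
$N_{D_{1}}(B)\cap N_{D_{1}}(P)$ is a supplement.

Choose a minimal supplement $X$ inside it. By Lemma \ref{lem:supp}, $X$ has a
normal $2$-complement $R$. As $R$ acts trivially on the group $P/(P\cap B)$ of
order $2$, (B) gives $C_{P}(R)\neq1$. The $2$-group $X/R$ acts on the
nontrivial $2$-group $C_{P}(R)$, so its fixed points form a subgroup of even
order. An involution in this subgroup is centralized by $X$, and is therefore
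stable.
\end{proof}

It remains to find such a pair in a nonsolvable group. For groups of Lie type we
use the familiar transitivity on pairs of opposite Borel subgroups, expressed in
terms of Sylow subgroups.

\begin{lem}\label{lem:pair}
Let $K=S^{r}$, where $S$ is nonabelian simple and $r\geq1$. Then $K$ has an
index-$2$ pair whose conjugacy class is characteristic.
\end{lem}
\begin{proof}
Suppose first that $S$ is not of Lie type. Identify $S$ with $\Inn(S)$, and let
$Q$ be a Sylow $2$-subgroup of $\Aut(S)$. By (C), $\Aut(S)=SQ$ and
$1\neq Q\cap S\trianglelefteq Q$. So there is an involution $t\in Z(Q)\cap S$,
and its class in $S$ is characteristic. Since
$\Aut(K)=\Aut(S)\wr\mathrm{Sym}(r)$, the class of $a=(t,\dots,t)$ is
characteristic in $K$. Take the pair $(1,\langle a\rangle)$.

Now let $S$ be of Lie type in characteristic $p$. By (D), every ordered pair of
Sylow $p$-subgroups of $S$ is conjugate to some $(U,{}^{n_{w}}U)$, and the
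pairs with trivial intersection form exactly one conjugacy class. Working in
each factor, we see that
\[
\Omega=\{(U_{1},U_{2})\mid U_{1},U_{2}\in\mathrm{Syl}_{p}(K),\
U_{1}\cap U_{2}=1\}
\]
is a single $K$-orbit. By its definition, it is $\Aut(K)$-invariant.

Fix $(U_{1},U_{2})\in\Omega$ and note that $U_{1}\neq U_{2}$. Let $B$ be the
stabilizer in $K$ of this ordered pair, and let $M$ be the stabilizer of the
set $\{U_{1},U_{2}\}$. Since $(U_{2},U_{1})$ also lies in $\Omega$, some
element of $K$ interchanges $U_{1}$ and $U_{2}$. Thus $[M:B]=2$. Any
automorphism of $K$ sends $(U_{1},U_{2})$ to $({}^{k}U_{1},{}^{k}U_{2})$ for
some $k\in K$, and hence sends $(B,M)$ to $({}^{k}B,{}^{k}M)$.
\end{proof}

Both assertions of Theorem 1 now follow from Lemma \ref{lem:lift}.

\begin{thm}
Let $(G,D_{0},D_{1})$ be a wild triplet in which $D_{1}/D_{0}$ has a normal
$2$-complement. Then $G$ is solvable, and $(G/B,D_{0},D_{1})$ is wild for every
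$D_{1}$-invariant subgroup $B$ of $G$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:lift}, $G$ has no stable index-$2$ pair.

Suppose that $G$ is not solvable. The factors of a maximal chain of
characteristic subgroups of $G$ are characteristically simple, so one of them,
say $K/L$, is a direct power of a nonabelian simple group. Take the pair that
Lemma \ref{lem:pair} provides in $K/L$, and pull it back to an index-$2$ pair
in $K$. Every $D_{1}$-conjugate of the latter is a $K$-conjugate, hence a
$D_{0}$-conjugate. So this pair is stable, a contradiction.

Next let $B\leq G$ be $D_{1}$-invariant. Then $B$ is normal and
$(G/B,D_{0},D_{1})$ is ordinary. If $aB$ were a stable involution of $G/B$,
then $(B,\langle a\rangle B)$ would be a stable index-$2$ pair in $G$. Hence
$(G/B,D_{0},D_{1})$ is wild.
\end{proof}

\section{saksonov's problem and proof of theorem 2}

This section uses none of the results (A)--(D).

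\begin{thm}
For every finite group $A$ there is a finite group $G=H\rtimes A$, with $H$
abelian, in which no conjugacy class of nontrivial cyclic subgroups is
characteristic.
\end{thm}

We shall make $G$ act on a set in such a way that every $x\neq1$ has one image
under $\Aut(G)$ with a fixed point and another image with none.

We may assume that $m=|A|>1$. Let $V$ be the augmentation ideal of the group
ring $(\mathbb{Z}/m\mathbb{Z})[A]$, that is, the additive group of elements
with coefficient sum $0$. The group $A$ acts on $V$ by left multiplication. Put
\[
n=|V|+1,\qquad H=V^{n},\qquad G=H\rtimes A.
\]
We write elements of $G$ as $(v;g)=(v_{1},\dots,v_{n};g)$, with product
$(v;g)(w;h)=(v+gw;gh)$, and call the $v_{i}$ the coordinates. Then $G$ acts on
the set $V$ by
\[
(v;g)\cdot u=v_{1}+gu.
\]

Permuting the coordinates, or subtracting one coordinate from another, is an
$A$-module automorphism of $H$, and so defines an automorphism of $G$. The
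bijection
\[
\delta(v_{1},v_{2},\dots,v_{n};g)=(v_{1}+1-g,v_{2},\dots,v_{n};g)
\]
is also an automorphism of $G$, because $1-gh=(1-g)+g(1-h)$.

\begin{lem}\label{lem:fix}
Let $1\neq x\in G$. The $\Aut(G)$-orbit of $x$ contains an element $y$ that
fixes a point of $V$ and an element $z$ that fixes none.
\end{lem}
\begin{proof}
Write $x=(v;g)$. Since $n>|V|$, two coordinates of $x$ are equal. Subtract one
from the other and move the resulting $0$ to the first place. This gives an
image $y=(0,\dots;g)$ of $x$, and $y$ fixes $0\in V$.

If $g=1$, some coordinate of $x$ is nonzero. Moving it to the first place gives
an image $z$ that acts on $V$ as a nonzero translation.

If $g\neq1$, take $z=\delta(y)=(1-g,\dots;g)$. Suppose that $z$ fixes
$u\in V$. Then $1-g+gu=u$, that is, $g(1-u)=1-u$ in the group ring. So the
coefficients of $1-u$ are constant on each coset $\langle g\rangle h$, and
their sum is a multiple of $|\langle g\rangle|$ in $\mathbb{Z}/m\mathbb{Z}$.
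But their sum is $1$, while $|\langle g\rangle|$ is a divisor of $m$ greater
than $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Given $x\neq1$, take $y$ and $z$ as in Lemma \ref{lem:fix}. The subgroups
$\langle y\rangle$ and $\langle z\rangle$ are images of $\langle x\rangle$
under automorphisms of $G$. They are not conjugate in $G$, since only the first
fixes a point of $V$. Hence the class of $\langle x\rangle$ is not
characteristic.
\end{proof}

\end{document}
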